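\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{maintheorem}{Main theorem}[section]
\newtheorem{touching}[maintheorem]{Touching lemma}
\newtheorem{proposition}[maintheorem]{Proposition}

\newcommand{\parbf}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\TIL}{\mathrm{TIL}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the bipolar comparison theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lebedeva, Petrunin and Zolotov that links 4(1)-tree comparison on a Riemannian manifold to the MTW condition and to all bipolar comparisons.
The main point is that convexity of the tangent injectivity locus follows from the concavity inequality in that theorem.
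\end{abstract}

\section{Introduction}

Throughout, $M$ is a smooth, connected, complete Riemannian manifold without boundary.
Distances in $M$ and in the Hilbert space $\HH$ are written as $|a-b|$.
For $a,b\in M$, put $c(a,b)=\tfrac12\cdot|a-b|^2$.

\parbf{Tree comparison.}
Assign points $a_1,\dots,a_k\in M$, not necessarily distinct, to the vertices of a tree $T$.
A \emph{model} for this array consists of points $\tilde a_1,\dots,\tilde a_k\in\HH$ with
\[|\tilde a_i-\tilde a_j|\ge|a_i-a_j|\]
for all $i,j$, and with equality along the edges of $T$.
The \emph{$T$-tree comparison} holds in $M$ if every such array has a model.

The \emph{$m(n)$-tree} has two adjacent vertices, called poles, with $m$ leaves attached to the first and $n$ to the second.
With labels, it is written as $p/x_1\dots x_m(q/y_1\dots y_n)$.
The comparisons for these trees are called \emph{bipolar}.

\parbf{Three conditions.}
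A vector $v\in\T_p$ is \emph{minimizing} if $|p-\exp_pv|=|v|$.
Such vectors form a closed subset of $\T_p$, whose interior is the \emph{tangent injectivity locus} $\TIL_p$.
The manifold is \emph{CTIL} if all the sets $\TIL_p$ are convex.

For $q\in M$ and $v\in\T_p$, put
\[h_q(v)=c(q,\exp_pv)-\tfrac12\cdot|v|^2.\]
The other two conditions are as follows.
\begin{itemize}
\item[(i)] For all $p,q\in M$, the function $h_q$ is concave on every line segment contained in $\TIL_p$.
\item[(ii)] For all $p\in M$, $W\in\TIL_p$ and $X,Y\in\T_p$,
\[\frac{\partial^4}{\partial s^2\,\partial t^2}\bigg|_{s=t=0}\bigl|\exp_p(s\cdot X)-\exp_p(W+t\cdot Y)\bigr|^2\le0.\]
\end{itemize}
On a CTIL manifold, (i) says exactly that $f''\le1$ on $\TIL_p$ for the function $f=\tfrac12\cdot\mathrm{dist}_q^2\circ\exp_p$.
Condition (ii) is that of Xi-Nan Ma, Neil Trudinger and Xu-Jia Wang \cite{MTW}, in its weak form and without the restriction $X\perp Y$.
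It is known as MTW$^{\not\perp}$ or nonnegative cross-curvature.

\begin{maintheorem}\label{thm:main}
For a complete Riemannian manifold $M$, the following statements are equivalent:
\begin{itemize}
\item[(a)] $M$ satisfies 4(1)-tree comparison;
\item[(b)] $M$ satisfies \textup{(i)};
\item[(c)] $M$ is CTIL and satisfies \textup{(ii)};
\item[(d)] $M$ satisfies $m(n)$-tree comparison for all $m$ and $n$.
\end{itemize}
\end{maintheorem}

Section~\ref{sec:concavity} shows that (a)$\Rightarrow$(b)$\Rightarrow$(d) and that (b) implies CTIL.
Section~\ref{sec:mtw} completes the proof of (b)$\Leftrightarrow$(c).
The implication (d)$\Rightarrow$(a) is trivial.
The only results used without proof are the textbook facts listed in Section~\ref{sec:cut}.

\parbf{Earlier work.}
With CTIL added to (b), this is the main theorem of Nina Lebedeva, Anton Petrunin and Vladimir Zolotov \cite[Theorem 1.2]{LPZ}.
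So Theorem~\ref{thm:main} contains their result and removes one hypothesis from it.

In \cite{LPZ}, CTIL is proved first, by a separate argument.
That argument uses three small parameters, successive limits of model configurations, and the theorem that points joined to $p$ by two minimizing geodesics are dense in the cut locus of $p$.
Here the order is reversed, and this argument disappears.
We obtain (i) from three estimates of inner products.
Then we read the concavity inequality as a lower bound for a distance function of $q$; such a bound is impossible at a cut point.
The converse is shorter as well: the model is given by one quadratic form, and neither Toponogov's nor Rauch's theorem is needed.

Several ingredients are borrowed.
The seven points in Proposition~\ref{prop:seven}, and the use of a tangent paraboloid in Proposition~\ref{prop:model}, come from \cite{LPZ}; the resulting model is isometric to theirs.
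Lemma~\ref{lem:touching} is a version of a result of Dario Cordero-Erausquin, Robert McCann and Michael Schmuckenschl\"ager \cite[Proposition 2.5]{CMS}; we include an elementary proof.
Rescaling to the first failure of convexity is a familiar step, see \cite{LPZ,FGR,OAI}.
Away from the cut locus, Section~\ref{sec:mtw} is the argument of Young-Heon Kim and Robert McCann \cite[Theorem 2.10]{KM}, written without their pseudo-Riemannian metric.
At the cut locus we use the barrier trick of Eugenio Calabi \cite{calabi}, in the form of \cite[Claim 2.4]{CMS}.
Finally, inequality \eqref{eq:chord} below is the one by which Flavien L\'eger, Gabriele Todeschi and Fran\c{c}ois-Xavier Vialard \cite{LTV} define nonnegative cross-curvature synthetically; they also vary $q$ in it, to identify the curves along which it can hold.

\section{Cut locus}\label{sec:cut}

Call a pair $(p,q)$ \emph{regular} if $q\in\exp_p(\TIL_p)$, that is, if $q$ is not a cut point of $p$.
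We need three standard facts; see \cite{sakai}, in particular Section III.4.

\begin{itemize}
\item[(A)] A vector $v\in\T_p$ belongs to $\TIL_p$ if and only if $\lambda\cdot v$ is minimizing for some $\lambda>1$.
In particular, $\lambda\cdot v\in\TIL_p$ if $v$ is minimizing and $0\le\lambda<1$.
\item[(B)] Regular pairs form an open symmetric subset of $M\times M$, on which $c$ is smooth.
For a regular pair $(p,q)$, there is only one minimizing vector in $\T_p$ that $\exp_p$ sends to $q$.
It is denoted by $\log_pq$, and the gradient of $c(\,\cdot\,,q)$ at $p$ is $-\log_pq$.
\item[(C)] For $u,v\in\T_p$, we have $|\exp_p(\eps\cdot u)-\exp_p(\eps\cdot v)|=\eps\cdot|u-v|+o(\eps)$ as $\eps\to0^+$.
\end{itemize}

\begin{touching}\label{lem:touching}
Let $p,z\in M$, and let $\psi$ be a smooth function on a neighborhood of $p$ such that $\psi\le c(\,\cdot\,,z)$ and $\psi(p)=c(p,z)$.
Then the pair $(p,z)$ is regular.
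\end{touching}

\begin{proof}
We may assume that $r=|p-z|>0$.
Along a unit-speed minimizing geodesic from $p$ to $z$ we have $\psi\le\tfrac12\cdot(r-t)^2$, with equality at $t=0$; so $d_p\psi\ne0$.
Thus near $p$ the set $\{\psi\ge\psi(p)\}$ is a domain with smooth boundary passing thru $p$.
Hence it contains a small closed ball with center $p'$ and radius $|p'-p|>0$.

All points of this ball are at distance at least $r$ from $z$.
Therefore
\[|p'-z|\ge|p'-p|+|p-z|.\]
So a minimizing geodesic from $z$ to $p$ remains minimizing beyond $p$.
By (A), the pair $(z,p)$ is regular, and by (B), so is $(p,z)$.
\end{proof}

\section{Concavity}\label{sec:concavity}

Condition (i) states that
\begin{equation}\label{eq:chord}
h_q(w)\ge\alpha\cdot h_q(u)+\beta\cdot h_q(v)
\end{equation}
whenever $[u\,v]\subset\TIL_p$ and $w=\alpha\cdot u+\beta\cdot v$, where $\alpha,\beta\ge0$ and $\alpha+\beta=1$.
In the first two proofs we keep this notation and put
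\[x=\exp_pu,\qquad y=\exp_pv,\qquad z=\exp_pw.\]

\begin{proposition}\label{prop:seven}
The 4(1)-tree comparison implies \textup{(i)}.
\end{proposition}

\begin{proof}
For small $\eps>0$, put $x'=\exp_p(-\eps\cdot u)$ and $y'=\exp_p(-\eps\cdot v)$.
Choose a model for the tree $p/xyx'y'(z/q)$ with $\tilde p=0$.
It depends on $\eps$, but always $|\tilde x|=|u|$, $|\tilde y|=|v|$ and $|\tilde z|=|w|$.

\begin{center}
\begin{tikzpicture}[thick,every node/.style={circle,draw,minimum size=7mm,inner sep=0pt}]
\node (p) at (0,0) {$p$};
\node (x) at (.45,1) {$x$};
\node (y) at (.45,-1) {$y$};
\node (xx) at (-.95,-.6) {$x'$};
\node (yy) at (-.95,.6) {$y'$};
\node (z) at (1.3,0) {$z$};
\node (q) at (2.6,0) {$q$};
\draw (p)--(x) (p)--(y) (p)--(xx) (p)--(yy) (p)--(z) (z)--(q);
\end{tikzpicture}
\end{center}

The pair $(x,p)$ is regular, so for small $\eps$ the geodesic from $x$ via $p$ to $x'$ is minimizing.
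Hence $|\tilde x'|=\eps\cdot|\tilde x|$ and $|\tilde x-\tilde x'|\ge|\tilde x|+|\tilde x'|$.
This forces $\tilde x'=-\eps\cdot\tilde x$; likewise $\tilde y'=-\eps\cdot\tilde y$.

Now compare the pairs $(z,x')$, $(z,y')$ and $(x',y')$.
Since $(p,z)$ is regular, (B) and (C) give
\begin{align*}
|\tilde z+\eps\cdot\tilde x|^2&\ge|z-x'|^2=|w|^2+2\cdot\eps\cdot\langle u,w\rangle+o(\eps),\\
|\tilde z+\eps\cdot\tilde y|^2&\ge|z-y'|^2=|w|^2+2\cdot\eps\cdot\langle v,w\rangle+o(\eps),\\
\eps\cdot|\tilde x-\tilde y|&\ge|x'-y'|=\eps\cdot|u-v|+o(\eps).
\end{align*}
That is, up to errors that tend to $0$ with $\eps$,
\[\langle\tilde x,\tilde z\rangle\ge\langle u,w\rangle,\qquad
\langle\tilde y,\tilde z\rangle\ge\langle v,w\rangle,\qquad
\langle\tilde x,\tilde y\rangle\le\langle u,v\rangle.\]
Expanding the square, we get
\[|\alpha\cdot\tilde x+\beta\cdot\tilde y-\tilde z|^2\le|\alpha\cdot u+\beta\cdot v-w|^2+o(1)=o(1).\]

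The function $\ell(a)=\tfrac12\cdot|\tilde q-a|^2-\tfrac12\cdot|a|^2$ is affine on $\HH$.
Its gradient has norm $|\tilde q|\le|w|+|z-q|$, a bound independent of $\eps$.
Since $z$ and $q$ are adjacent in the tree,
\begin{align*}
h_q(w)=\ell(\tilde z)&=\alpha\cdot\ell(\tilde x)+\beta\cdot\ell(\tilde y)+o(1)\\
&\ge\alpha\cdot h_q(u)+\beta\cdot h_q(v)+o(1).
\end{align*}
Letting $\eps\to0$ gives \eqref{eq:chord}.
\end{proof}

\begin{proposition}\label{prop:ctil}
Condition \textup{(i)} implies CTIL.
\end{proposition}

\begin{proof}
Suppose that $u,v\in\TIL_p$, but $[u\,v]\not\subset\TIL_p$.
Since $\TIL_p$ is open and contains $0$, there is a least $\tau\in(0,1]$ such that $\tau\cdot[u\,v]\not\subset\TIL_p$.
By (A), we may replace $u$ and $v$ by $\tau\cdot u$ and $\tau\cdot v$, and so assume that $\tau=1$.
Pick $w=\alpha\cdot u+\beta\cdot v$ in $[u\,v]\setminus\TIL_p$.

For $0<s<1$, the segment $s\cdot[u\,v]$ lies in $\TIL_p$, so \eqref{eq:chord} holds for $s\cdot u$, $s\cdot v$ and $s\cdot w$.
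Letting $s\to1$, we see that $w$ is minimizing and that \eqref{eq:chord} holds for $u$, $v$, $w$ and every $q\in M$.
In other words,
\[c(q,z)\ge\psi(q):=c(p,z)+\alpha\cdot\bigl(c(q,x)-c(p,x)\bigr)+\beta\cdot\bigl(c(q,y)-c(p,y)\bigr).\]
Equality holds at $q=p$, and $\psi$ is smooth near $p$ because the pairs $(p,x)$ and $(p,y)$ are regular.
By the touching lemma, $(p,z)$ is regular.
Hence $w=\log_pz\in\TIL_p$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:model}
Condition \textup{(i)} implies all bipolar comparisons.
\end{proposition}

\begin{proof}
Let $w\in\TIL_p$, $q=\exp_pw$ and $A=d_w\exp_p\colon\T_p\to\T_q$.
Given $\eta\in\TIL_q$, consider the function $f(v)=c(\exp_pv,\exp_q\eta)$.
By (B), it is smooth near $w$, with $f(w)=\tfrac12\cdot|\eta|^2$ and $d_wf(\xi)=-\langle A\xi,\eta\rangle$.
By (i) and Proposition~\ref{prop:ctil}, the function $f(v)-\tfrac12\cdot|v-w|^2$ is concave on the convex set $\TIL_p$, so it lies below its tangent plane at $w$.
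Thus, for all $v\in\TIL_p$ and $\eta\in\TIL_q$,
\begin{equation}\label{eq:cosine}
|\exp_pv-\exp_q\eta|^2\le|v-w|^2-2\cdot\langle A(v-w),\eta\rangle+|\eta|^2.
\end{equation}
Taking $w=0$, we get that for any $p\in M$ and $v,v'\in\TIL_p$,
\begin{equation}\label{eq:hinge}
|\exp_pv-\exp_pv'|\le|v-v'|.
\end{equation}

The right-hand side of \eqref{eq:cosine} is $Q(v-w,-\eta)$, where $Q$ is the quadratic form
\[Q(\xi,\eta)=|\xi|^2+2\cdot\langle A\xi,\eta\rangle+|\eta|^2\]
on $\T_p\oplus\T_q$.
By \eqref{eq:cosine}, $Q$ is nonnegative near the origin, and hence everywhere.
So the quotient of $\T_p\oplus\T_q$ by the null space of $Q$ is a Euclidean space, into which both summands embed isometrically.
We regard it as a subspace of $\RR^{2\cdot\dim M}\subset\HH$.

Now take an array $p/x_1\dots x_m(q/y_1\dots y_n)$ in which all adjacent pairs are regular, and let $w=\log_pq$.
In the quotient space, put
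\[\tilde p=(-w,0),\quad
\tilde x_i=(\log_px_i-w,0),\quad
\tilde q=(0,0),\quad
\tilde y_j=(0,\log_qy_j).\]
The edges have the required lengths.
By \eqref{eq:hinge}, applied at $p$ and at $q$, distances do not decrease within $\{p,q,x_1,\dots,x_m\}$ or within $\{q,y_1,\dots,y_n\}$.
The remaining pairs are $(p,y_j)$ and $(x_i,y_j)$, and these are covered by \eqref{eq:cosine}.
So we have a model.

An arbitrary array is a limit of arrays of this kind: by (A), it suffices to move $q$ slightly toward $p$, and then each leaf slightly toward its pole.
The corresponding models stay in a bounded subset of $\RR^{2\cdot\dim M}$, and the limit of a convergent subsequence is a model for the given array.
\end{proof}

\section{MTW}\label{sec:mtw}

Together with Proposition~\ref{prop:ctil}, the next statement gives (b)$\Leftrightarrow$(c), and thereby completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:mtw}
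On a CTIL manifold, conditions \textup{(i)} and \textup{(ii)} are equivalent.
\end{proposition}

\begin{proof}
Given $W\in\TIL_p$ and $Y\in\T_p$, put $\gamma(t)=\exp_p(W+t\cdot Y)$ and $z=\gamma(0)$.
By (B), the function
\[\Phi(q)=\frac{d^2}{dt^2}\bigg|_{t=0}c(q,\gamma(t))\]
is smooth on the open set $\exp_z(\TIL_z)$, which contains $p$.
For small $t$ we have $c(p,\gamma(t))=\tfrac12\cdot|W+t\cdot Y|^2$, so $\Phi(p)=|Y|^2$.

\medskip\noindent
\textit{(i)$\Rightarrow$(ii).}
By (i), $\Phi\le|Y|^2$, so $p$ is a maximum point of $\Phi$.
Hence the second derivative of $s\mapsto\Phi(\exp_p(s\cdot X))$ at $s=0$ is nonpositive, which is (ii).

\medskip\noindent
\textit{(ii)$\Rightarrow$(i).}
For small $t$, the gradient of $c(\,\cdot\,,\gamma(t))$ at $p$ is $-W-t\cdot Y$.
It is affine in $t$; therefore $p$ is a critical point of $\Phi$.

Let $X,a\in\T_z$ be the velocity and the covariant acceleration of $\gamma$ at $t=0$.
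For $V\in\TIL_z$, the chain rule and (B) give
\[\Phi(\exp_zV)=\frac{d^2}{ds^2}\bigg|_{s=0}c\bigl(\exp_z(s\cdot X),\exp_zV\bigr)-\langle V,a\rangle.\]
Condition (ii) at the point $z$ says that the first term has nonpositive second derivatives in $V$; the second term is linear.
So $\Phi\circ\exp_z$ is concave on the convex set $\TIL_z$, and its critical point $\log_zp$ is a maximum point.
That is,
\begin{equation}\label{eq:max}
\Phi\le|Y|^2\quad\text{on}\quad\exp_z(\TIL_z).
\end{equation}

Now let $q\in M$ be arbitrary, possibly a cut point of $z$.
Write $q=\exp_zV$ with $V$ minimizing, and put $q_\lambda=\exp_z(\lambda\cdot V)$ for $0<\lambda<1$.
By the triangle and Cauchy--Schwarz inequalities,
\[c(q,\,\cdot\,)\le\tfrac1\lambda\cdot c(q_\lambda,\,\cdot\,)+\tfrac1{1-\lambda}\cdot c(q,q_\lambda),\]
with equality at $z$.
By (A), inequality \eqref{eq:max} applies to $q_\lambda$.
So $t\mapsto h_q(W+t\cdot Y)$ is touched from above at $t=0$ by a smooth function whose second derivative there is at most $(\tfrac1\lambda-1)\cdot|Y|^2$.
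Here $\lambda$ can be arbitrarily close to $1$, and $W$ is any point of $\TIL_p$.

Let $g$ be the restriction of $h_q$ to an affinely parametrized segment in $\TIL_p$, and let $\delta>0$.
We have shown that the continuous function $g(t)-\delta\cdot t^2$ is touched from above at each point by a smooth function with negative second derivative.
So it has no interior local minimum, even after an affine function is added; hence it is concave.
Letting $\delta\to0$, we get (i).
\end{proof}

\section{Remarks}

\parbf{On the role of the tree.}
Tree comparison is applied only once, in Proposition~\ref{prop:seven}.
The two short leaves $x'$ and $y'$ force the model to respect the linear relation $w=\alpha\cdot u+\beta\cdot v$ in the limit; the tail $z/q$ then turns this relation into \eqref{eq:chord}.

\parbf{On CTIL in (c).}
Proposition~\ref{prop:ctil} does not show that (ii) alone implies CTIL, since the passage from (ii) to (i) uses convexity of $\TIL_z$.
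For compact nonfocal manifolds, even MTW implies CTIL by a theorem of Alessio Figalli, Thomas Gallou\"et and Ludovic Rifford \cite{FGR}.
A recent preprint of OpenAI \cite{OAI} removes the nonfocality assumption; in the compact case it therefore also yields Proposition~\ref{prop:ctil}, by a much longer argument.
Neither result is used above.

\end{document}
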